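# A short proof of the minimax rates for mean derivative estimation with smooth and rough paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Holzmann obtained near optimal sup-norm rates for estimating partial derivatives of the mean function from synchronously sampled functional data, and found that rough sample paths rule out the parametric rate. We give a short and self-contained proof of their upper bounds, lower bounds and central limit theorem. For the upper bounds, the Taylor inequality which controls the bias is applied a second time, to the average of the random processes. All lower bounds come from one testing inequality for disjoint bump functions. The argument also closes the gap between the known bounds, and gives the exact minimax rate for each partial derivative and for grids with unequal resolutions.

## 1. Introduction

Derivatives of the mean function describe the dynamics of a sample of curves, and estimating them is a basic task in functional data analysis. Berger and Holzmann [3] discovered that the difficulty of this task depends on the regularity of the individual curves. Suppose that the mean has Hölder smoothness $\alpha$, the paths have smoothness $\beta$, and the target is the partial derivative with multi-index $s$. If $\beta<|s|<\alpha$, then even for a very dense design the optimal rate from $n$ curves is roughly $n^{-(\alpha-|s|)/(2(\alpha-\beta))}$.

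We show that this theory follows from a few elementary inequalities.

For the upper bounds, [3] smooths each curve and verifies Pollard's entropy conditions [10] for the resulting triangular array, separately for smooth and for rough paths. We average first. The deterministic inequality for the bias then bounds the smoothed average by a modulus of continuity of the unsmoothed average. Hence the weights play no part in the probabilistic analysis of the processes, and the central limit theorem needs no triangular array.

For the lower bounds, [3] uses four separate arguments. The one for rough paths rests on Riemann–Liouville processes, their reproducing kernel Hilbert spaces, fractional calculus and theorems on path regularity. We replace it by a single bump with a random amplitude, and deduce all the bounds from one lemma. Tossing a coin for each of many bumps yields, in addition, the sharp logarithmic factor. To our knowledge this last lower bound is new.

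For the mean function itself under synchronous design, optimal rates are due to Cai and Yuan [5] in $L_2$, and to Berger, Hermann and Holzmann [2] in the sup-norm. Pointwise results for derivatives are given by Benhenni and Degras [1]. Closest to our upper bounds are two treatments of the case $s=0$. In [2] the smoothed average is bounded by the sup-norm of the average, and Wilk and Holzmann [13] simplify the limit theorem by viewing the smoother as an operator acting on the average. We carry this point of view over to derivatives, where the operators are no longer uniformly bounded and the average need not possess the derivative in question. Chang and Hu [6] find a logarithmic factor in the uniform risk for the mean when no path regularity is imposed. Our other tools are classical: chaining [7], Le Cam's inequality for the Hellinger affinity [11, Section 2.4], and the reduction of a sup-norm lower bound to independent problems on disjoint cells, as in Korostelev [9].

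Section 2 introduces the model and states the results, and Section 3 concludes. The proofs are in Section 4. The Appendix verifies the conditions on the weights for local polynomial estimators. No result from [2] or [3] is used.

We end with notation. Let $T=[0,1]^d$. We write $\|x\|$ for the maximum norm of a point, $|\cdot|_2$ for the Euclidean norm and $\|f\|_\infty$ for the sup-norm on $T$. For multi-indices, $|k|$, $k!$, $x^k$ and $\partial^k$ have their usual meaning. The constants $c,C>0$, and those implicit in $\lesssim$ and $\simeq$, do not depend on the sample size, the grid size or the bandwidth.

## 2. Optimal rates of convergence for derivative estimation

We observe
$$
Y_{i,j}=\mu(x_j)+Z_i(x_j)+\varepsilon_{i,j},\qquad i=1,\dots,n,\quad j=1,\dots,P, \tag{1}
$$
where $n\ge2$. The points $x_j\in T$ form a fixed Cartesian grid with $p_k$ values in the $k$-th coordinate, so that $P=p_1\cdots p_d$. We put $p_{\min}=\min_k p_k$. The $Z_i$ are independent copies of a centered process $Z$. The errors $\varepsilon_{i,j}$ are centered, mutually independent, and independent of the processes.

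### 2.1. Smoothness classes of functions and processes

For $\gamma>0$ let $\lfloor\gamma\rfloor$ be the largest integer strictly below $\gamma$. For $f\in C^{\lfloor\gamma\rfloor}(T)$ set
$$
\|f\|_{\mathcal H,\gamma}=\max_{|k|\le\lfloor\gamma\rfloor}\|\partial^kf\|_\infty+\max_{|k|=\lfloor\gamma\rfloor}\,\sup_{x\ne y}\frac{|\partial^kf(x)-\partial^kf(y)|}{\|x-y\|^{\gamma-\lfloor\gamma\rfloor}} .
$$
The class $\mathcal H(\alpha,L)$ consists of the functions with $\|f\|_{\mathcal H,\alpha}\le L$, and $\mathcal P(\beta,C_Z)$ of the centered processes with $\mathbb E\|Z\|_{\mathcal H,\beta}^2\le C_Z$. We shall work with the moduli of continuity
$$
\omega_m(f,h)=\max_{|k|=m}\ \sup_{\|x-y\|\le h}|\partial^kf(x)-\partial^kf(y)| .
$$
For integers $0\le m<\gamma$ we have
$$
\omega_m(f,h)\le d\,\|f\|_{\mathcal H,\gamma}\,h^{\min(\gamma-m,1)}, \tag{2}
$$
by definition if $m=\lfloor\gamma\rfloor$ and by the mean value theorem otherwise.

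Throughout, $\alpha,\beta,L,C_Z>0$ and a multi-index $s$ with $|s|\le\lfloor\alpha\rfloor$ are fixed. The maximal risk of an estimator $\hat g$ is
$$
R(\hat g)=\sup_{\mu\in\mathcal H(\alpha,L),\ Z\in\mathcal P(\beta,C_Z)}\mathbb E_{\mu,Z}\|\hat g-\partial^s\mu\|_\infty .
$$

### 2.2. Optimal rates and asymptotic normality

Bars denote averages over $i$. Consider linear estimators
$$
\hat\mu^{(s)}_h(x)=\sum_{j=1}^P w_j(x)\,\bar Y_j ,
$$
whose deterministic weights depend on the design and on a bandwidth $h$. Given constants $c_0>0$ and $h_0\in(0,1)$, we call $h$ *admissible* if $c_0/p_{\min}<h\le h_0$. The first two assumptions are imposed for all sufficiently large $p_{\min}$, all admissible $h$ and all $x,y\in T$.

**Assumption 1 (Regular design).** At most $C_0Ph^d$ design points satisfy $\|x_j-x\|\le h$.

**Assumption 2 (Weights).**

- (M1) $\sum_jw_j(x)Q(x_j)=\partial^sQ(x)$ for all polynomials $Q$ of degree at most $\lfloor\alpha\rfloor$.
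- (M2) $w_j(x)=0$ if $\|x_j-x\|>h$.
- (M3) $|w_j(x)|\le C_1/(Ph^{d+|s|})$.
- (M4) $|w_j(x)-w_j(y)|\le C_2\|x-y\|/(Ph^{d+|s|+1})$.

**Assumption 3 (Sub-Gaussian errors).** For some $\tau>0$ we have $\mathbb E e^{t\varepsilon_{i,j}}\le e^{\tau^2t^2/2}$ for all $i,j$ and $t\in\mathbb R$.

These are the assumptions of [3], with $\tau$ in the role of $\zeta\sigma$, except that we need Assumption 1 only for admissible $h$. In [3], (M4) is displayed with the factor $(\|x-y\|/h)\vee1$. This is a misprint for the minimum, which appears in the proofs there and in [2], and which gives our (M4).

**Theorem 1 (Upper bounds).** *Under Assumptions 1–3, for all admissible $h$,*
$$
R\big(\hat\mu_h^{(s)}\big)\le C\Bigg(Lh^{\alpha-|s|}+\tau\sqrt{\frac{\log(e/h)}{nPh^{d+2|s|}}}+\sqrt{\frac{C_Z}{n}}\;v(h)\Bigg),
$$
*where $v(h)=h^{\beta-|s|}\sqrt{\log(e/h)}$ if $\beta\le|s|$, and $v(h)=1$ if $\beta>|s|$. The constant $C$ does not depend on $L$, $\tau$ or $C_Z$.*

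To state the rates, put
$$
r_{n,p}=\max\Bigg\{p_{\min}^{-(\alpha-|s|)},\ \Big(\frac{\log(nP)}{nP}\Big)^{\frac{\alpha-|s|}{2\alpha+d}},\ r_n\Bigg\},\qquad
r_n=\begin{cases}(\log n/n)^{\frac{\alpha-|s|}{2(\alpha-\beta)}},&\beta\le|s|,\\[2pt] n^{-1/2},&\beta>|s|.\end{cases}
$$
In both cases $r_n\gtrsim n^{-1/2}$.

**Corollary 2 (Rates of convergence).** *Under Assumptions 1–3 let*
$$
h^\star=\max\Bigg\{\frac1{p_{\min}},\ \Big(\frac{\log(nP)}{nP}\Big)^{\frac1{2\alpha+d}},\ \Big(\frac{\log n}{n}\Big)^{\frac1{2(\alpha-\beta)}}\Bigg\},
$$
*with the last entry omitted if $\beta>|s|$. For admissible $h\gtrsim h^\star$ we have $R(\hat\mu_h^{(s)})\lesssim h^{\alpha-|s|}+n^{-1/2}$. In particular, $R(\hat\mu_h^{(s)})\lesssim r_{n,p}$ if $h\simeq h^\star$.*

Indeed, $h\gtrsim h^\star$ gives $\log(e/h)\lesssim\log(nP)\lesssim nPh^{2\alpha+d}$. If $\beta\le|s|$ it also gives $\log(e/h)\lesssim\log n\lesssim nh^{2(\alpha-\beta)}$. It remains to insert these bounds into Theorem 1.

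**Theorem 3 (Lower bounds).** *Let the errors be $\mathcal N(0,\sigma_0^2)$ with $\sigma_0>0$. There is a $c>0$ such that, for every $n\ge2$ and every Cartesian grid,*
$$
\inf_{\hat g}R(\hat g)\ge c\,r_{n,p},
$$
*where the infimum is over all estimators.*

**Remark 1 (Comparison with Berger and Holzmann).** For $0<\beta_1<\beta$ we have $v(h)\lesssim h^{\min(|s|,\beta_1)-|s|}$, so Theorem 1 contains [3, Theorem 1]. The bandwidths in [3, Corollary 2] are $\gtrsim h^\star$, so Corollary 2 contains that result, together with the logarithmic refinement noted after it.

Theorem 3 contains all three parts of [3, Theorem 3] and strengthens them in three ways. The first bound needs neither design densities nor comparable $p_1,\dots,p_d$. The bound for rough paths holds for each $s$, without a maximum over derivatives of the same order. Finally, it holds with $\beta$ itself in place of $\beta_1>\beta$, has the matching logarithm, and covers $\beta=|s|$.

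**Remark 2 (Gaussian processes).** If $Z$ is restricted to the Gaussian members of $\mathcal P(\beta,C_Z)$, then Theorem 1, Corollary 2 and Theorem 3 hold with the logarithms deleted from $v(h)$, from $r_n$ and from the last entry of $h^\star$. For the upper bound, $\sqrt n\,\bar Z$ has the law of $Z$, so (2) can replace Lemma 3 below. For the lower bound, Steps 1–3 in Section 4.2 use only Gaussian processes.

**Theorem 4 (Asymptotic normality).** *Under Assumptions 1–3 let $\mu\in\mathcal H(\alpha,L)$ and $Z\in\mathcal P(\beta,C_Z)$ with $\beta>|s|$. If $h=h_n$ is admissible and*
$$
nh^{2(\alpha-|s|)}\to0,\qquad \frac{\log(e/h)}{Ph^{d+2|s|}}\to0, \tag{3}
$$
*then $\sqrt n\,(\hat\mu_h^{(s)}-\partial^s\mu)$ converges in distribution in $C(T)$ to the centered Gaussian process with covariance kernel $\mathbb E[\partial^sZ(x)\,\partial^sZ(y)]$.*

For the bandwidths in [3, Theorem 4] we have $P\to\infty$, $hp_{\min}\to\infty$, $Ph^{d+2|s|}\gtrsim(\log P)^{1+\delta}$ and $h\lesssim(\log P)^{-\delta}n^{-1/(2(\alpha-|s|))}$ with $\delta>1$. They are therefore eventually admissible and satisfy (3).

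### 2.3. Local polynomial estimators

Let $K\ge0$ be a Lipschitz kernel supported in $[-1,1]^d$, with $K\ge K_{\min}>0$ on $[-\Delta,\Delta]^d$ for some $\Delta>0$. Put $U(u)=(u^k/k!)_{|k|\le\lfloor\alpha\rfloor}$ and $u_j=(x_j-x)/h$, and let $e_s$ be the unit vector for the index $s$. The local polynomial weights are
$$
w_j(x)=\frac{e_s^\top B(x)^{-1}U(u_j)K(u_j)}{Ph^{d+|s|}},\qquad B(x)=\frac1{Ph^d}\sum_jK(u_j)U(u_j)U(u_j)^\top .
$$

**Lemma 1.** *Suppose that the grid values in the $k$-th coordinate are the quantiles of orders $(l-1/2)/p_k$, $l=1,\dots,p_k$, of a density on $[0,1]$ with values in $[f_{\min},f_{\max}]\subset(0,\infty)$. Then Assumptions 1 and 2 hold for these weights, with $h_0=1/2$ and $c_0$ sufficiently large.*

This standard fact (compare [2, 3]) is proved in the Appendix. For such designs and Gaussian errors, $r_{n,p}$ is thus the exact minimax rate as $n,p_{\min}\to\infty$.

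## 3. Concluding remarks

The threshold $\beta=|s|$ has a simple explanation. By (M1), the smoother annihilates the Taylor polynomial of a rough path, and only the remainder is left, which contributes $h^{\beta-|s|}$. The lower bound reflects the same scaling. A path can carry a bump of width $h$ and height $h^\beta$, whereas the mean can only carry one of height $h^\alpha$. The bump in the mean is hidden once $h^\alpha\lesssim h^\beta/\sqrt n$.

The law of the processes enters the proof of the upper bounds only through the size of $\omega_m(\bar Z,h)$ and of $\partial^s\bar Z(0)$. The argument therefore also applies to dependent curves whenever these two quantities can be controlled.

## 4. Proofs for Section 2.2

### 4.1. Proof of Theorem 1

Write $Wf(x)=\sum_jw_j(x)f(x_j)$, so that
$$
\hat\mu_h^{(s)}-\partial^s\mu=(W\mu-\partial^s\mu)+\sum_jw_j\,\bar\varepsilon_j+W\bar Z. \tag{4}
$$
The first lemma handles both the first and the last term.

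**Lemma 2.** *Let $0\le m\le\lfloor\alpha\rfloor$ and $f\in C^m(T)$. Then*
$$
\big\|Wf-\mathbf 1_{\{m\ge|s|\}}\,\partial^sf\big\|_\infty\le C\,h^{m-|s|}\,\omega_m(f,h),
$$
*where the second term on the left is absent if $m<|s|$.*

*Proof.* Fix $x$, and let $Q$ be the Taylor polynomial of $f$ of degree $m$ at $x$. By (M1), $WQ(x)=\partial^sQ(x)$. This equals $\partial^sf(x)$ if $m\ge|s|$ and vanishes otherwise. It remains to bound $W(f-Q)(x)$. Taylor's theorem gives
$$
|f(y)-Q(y)|\le \frac{d^m}{m!}\,h^m\,\omega_m(f,h)\qquad\text{for }\|y-x\|\le h .
$$
By (M2) only such points contribute, and $\sum_j|w_j(x)|\le C_0C_1h^{-|s|}$ by (M3) and Assumption 1. ∎

The next lemma involves neither the design nor the weights. Its proof uses the elementary maximal inequality in Lemma 5 (Section 4.4).

**Lemma 3.** *Let $Z\in\mathcal P(\beta,C_Z)$, let $0\le m<\beta$ be an integer, and put $\gamma=\min(\beta-m,1)$. Then for $0<h\le1$,*
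$$
\mathbb E\,\omega_m(\bar Z,h)\le C\,h^\gamma\sqrt{C_Z\log(e/h)/n}.
$$

*Proof.* Fix $k$ with $|k|=m$. On $D=\{(x,y)\in T^2:\|x-y\|\le h\}$ consider
$$
f_i(x,y)=\partial^kZ_i(x)-\partial^kZ_i(y).
$$
These processes are independent, and they are centered by dominated convergence. Put $M_i=\|Z_i\|_{\mathcal H,\beta}$. By (2), for $z,z'\in D$,
$$
|f_i(z)|\le dM_ih^\gamma,\qquad |f_i(z)-f_i(z')|\le2dM_i\|z-z'\|^\gamma .
$$
Thus $(f_1,\dots,f_n)$ satisfies the hypotheses of Lemma 5 with $A=2dh^\gamma(\sum_iM_i^2)^{1/2}$. Let $\xi_i$ be independent uniform signs, independent of the $Z_i$. The symmetrization inequality [12, Lemma 2.3.6] is the first step below, and Lemma 5, applied conditionally on the $Z_i$, is the second:
$$
\mathbb E\sup_D\Big|\sum_if_i\Big|\le2\,\mathbb E\sup_D\Big|\sum_i\xi_if_i\Big|\le C\sqrt{\log(e/h)}\;\mathbb EA .
$$
Now use $\mathbb EA\le2dh^\gamma\sqrt{nC_Z}$, divide by $n$, and sum over $k$. ∎

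We can now bound the terms in (4).

*The bias.* Lemma 2 with $m=\lfloor\alpha\rfloor$ and (2) give $\|W\mu-\partial^s\mu\|_\infty\le CLh^{\alpha-|s|}$.

*The errors.* At most $2C_0Ph^d$ indices $j$ have $w_j(x)\ne0$ or $w_j(y)\ne0$. By (M3) and (M4), the vector of weights therefore satisfies the hypotheses of Lemma 5 with $\gamma=1$ and $A^2=C/(Ph^{d+2|s|})$. Taking $\xi_j=\sqrt n\,\bar\varepsilon_j/\tau$ yields
$$
\mathbb E\Big\|\sum_jw_j\,\bar\varepsilon_j\Big\|_\infty\le C\tau\sqrt{\frac{\log(e/h)}{nPh^{d+2|s|}}} .
$$

*Rough processes, $\beta\le|s|$.* Take $m=\lfloor\beta\rfloor<|s|$. Lemmas 2 and 3 give
$$
\mathbb E\|W\bar Z\|_\infty\le Ch^{\beta-|s|}\sqrt{C_Z\log(e/h)/n}.
$$

*Smooth processes, $\beta>|s|$.* Take $m=|s|$. The same two lemmas give
$$
\mathbb E\|W\bar Z-\partial^s\bar Z\|_\infty\le Ch^{\gamma}\sqrt{C_Z\log(e/h)/n},\qquad\gamma=\min(\beta-|s|,1), \tag{5}
$$
which is at most $C\sqrt{C_Z/n}$. Further, $\|\partial^s\bar Z\|_\infty\le|\partial^s\bar Z(0)|+\omega_{|s|}(\bar Z,1)$. The first summand is centered before taking absolute values, with variance at most $C_Z/n$. Lemma 3 with $h=1$ applies to the second. Hence $\mathbb E\|W\bar Z\|_\infty\le C\sqrt{C_Z/n}$. ∎

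### 4.2. Proof of Theorem 3

Fix a nonzero smooth function $\psi$ with compact support in $(0,1)^d$ and $|\psi|\le1$. As the support is compact, $\partial^s\psi$ does not vanish identically. Changing the sign of $\psi$ if necessary, we find $u_0$ with $\kappa=\partial^s\psi(u_0)>0$.

Let $1/h$ be a positive integer. Partition $[0,1]$ into intervals of length $h$, and correspondingly $T$ into $N=h^{-d}$ cubes $T_k$ with lower corners $v_k$. Put $\psi_k(x)=\psi((x-v_k)/h)$. For each $\gamma>0$,
$$
\Big\|\sum_kb_k\psi_k\Big\|_{\mathcal H,\gamma}\le K_\gamma\,h^{-\gamma}\max_k|b_k| . \tag{6}
$$
To see this, let $\max_k|b_k|=1$. The supports are disjoint, so derivatives of order $l$ are bounded by $Ch^{-l}$. For $l=\lfloor\gamma\rfloor$ their increments are then at most $Ch^{-l}\min(1,\|x-y\|/h)\le Ch^{-\gamma}\|x-y\|^{\gamma-l}$.

Choose a constant $\lambda\in(0,1/2]$ with $\lambda K_\alpha\le L$ and $2\lambda K_\beta\le\sqrt{C_Z}$. It will be decreased further in Steps 2 and 4. Our hypotheses are always
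$$
\mu_\theta=a\sum_k\theta_k\psi_k,\qquad\theta\in\{-1,1\}^N,\quad0<a\le\lambda h^\alpha .
$$
They belong to $\mathcal H(\alpha,L)$ by (6).

**Lemma 4.** *Pair each $\mu_\theta$ with a process in $\mathcal P(\beta,C_Z)$. Suppose that the observations are a function, not depending on $\theta$, of independent blocks $D_1,\dots,D_N$, where $D_k$ has a density $q_{k,\theta_k}$ which depends on $\theta$ only through $\theta_k$. Let $\rho_k=\int\sqrt{q_{k,1}\,q_{k,-1}}$. If $\sum_k\rho_k^2\ge1/2$, then every estimator satisfies*
$$
R(\hat g)\ge(1-e^{-1/8})\,\kappa\,a\,h^{-|s|}.
$$

*Proof.* At $z_k=v_k+hu_0$ we have $\partial^s\mu_\theta(z_k)=\theta_k\kappa ah^{-|s|}$. Let $\hat\theta_k$ be the sign of $\hat g(z_k)$, with ties resolved as $1$. On the event $\hat\theta\ne\theta$ the loss is at least $\kappa ah^{-|s|}$. By the product structure,
$$
2^{-N}\sum_\theta\mathbb P_\theta(\hat\theta=\theta)\le2^{-N}\int\max_\theta\prod_kq_{k,\theta_k}=\prod_k\frac12\int\max(q_{k,1},q_{k,-1}).
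$$
For the two densities in the $k$-th factor, $\int\max=2-\int\min$. The Cauchy–Schwarz inequality gives $\rho_k^2\le\int\min\cdot\int\max\le2\int\min$. So the $k$-th factor is at most $1-\rho_k^2/4$, and the product is at most $e^{-1/8}$. Hence $\mathbb P_\theta(\hat\theta\ne\theta)\ge1-e^{-1/8}$ for some $\theta$. ∎

Unless stated otherwise, $D_k$ consists of the observations at the design points in $T_k$. Affinities multiply over independent components, and the squared affinity of $\mathcal N(y,\sigma^2)$ and $\mathcal N(-y,\sigma^2)$ is $e^{-y^2/\sigma^2}$. We also use $u/\log u\ge\sqrt u$ for $u>1$, and the fact that rounding up a number $\ge1$ at most doubles it.

*Step 1: Discretization.* Take $Z=0$, $1/h=p_{\min}+1$ and $a=\lambda h^\alpha$. In the coarsest coordinate, one of the $p_{\min}+1$ intervals contains no grid value. Some cube therefore contains no design point, and for it $\rho_k=1$. Lemma 4 gives the bound $c\,p_{\min}^{-(\alpha-|s|)}$.

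*Step 2: Observational errors.* Take $Z=0$, $a=\lambda h^\alpha$ and $1/h=\lceil(u/\log u)^{1/(2\alpha+d)}\rceil$ with $u=nP$. If $T_k$ contains $P_k$ design points, then $\rho_k^2\ge\exp(-nP_ka^2/\sigma_0^2)$. Since $\sum_kP_k=P$, Jensen's inequality gives
$$
\sum_k\rho_k^2\ge N\exp\Big(-\frac{\lambda^2uh^{2\alpha+d}}{\sigma_0^2}\Big)\ge u^{\frac{d}{2(2\alpha+d)}-\frac{\lambda^2}{\sigma_0^2}}\ge1
$$
for small $\lambda$. Lemma 4 gives the bound $c\,(\log u/u)^{(\alpha-|s|)/(2\alpha+d)}$.

*Step 3: One random bump.* Let $b=\lambda h^\beta$ and $Z_i=bG_i\psi_1$, with independent standard normal $G_i$. This process is in $\mathcal P(\beta,C_Z)$ by (6). On $T_1$ we observe
$$
Y_{i,j}=(a\theta_1+bG_i)\,\psi_1(x_j)+\varepsilon_{i,j}.
$$
Let $D_1$ consist of the $n$ amplitudes $a\theta_1+bG_i$ and the errors in $T_1$. The errors have the same law under both signs, so $\rho_1^2=\exp(-na^2/b^2)$. Thus Lemma 4 applies whenever $na^2/b^2\le1/2$.

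- For any $\beta$, the choice $h=1$, $a=\lambda/\sqrt{2n}$ gives the bound $c\,n^{-1/2}$.
- For $\beta\le|s|$, the choice $1/h=\lceil(2n)^{1/(2(\alpha-\beta))}\rceil$, $a=\lambda h^\alpha$ gives the bound $c\,n^{-(\alpha-|s|)/(2(\alpha-\beta))}$.

At this point all the lower bounds of [3] are proved. The last step supplies the logarithm.

*Step 4: One coin for each bump.* Let $\beta\le|s|$, and take
$$
1/h=\big\lceil(n/\log n)^{1/(2(\alpha-\beta))}\big\rceil,\qquad b=\lambda h^\beta,\qquad t=\lambda h^{\alpha-\beta},\qquad a=tb=\lambda^2h^\alpha .
$$
Under $\theta$, let $\xi_{i,k}\in\{-1,1\}$ be independent with mean $t\theta_k$, and put
$$
Z_i=b\sum_k(\xi_{i,k}-t\theta_k)\psi_k,\qquad\text{so that}\qquad\mu_\theta+Z_i=b\sum_k\xi_{i,k}\psi_k .
$$
The $Z_i$ are i.i.d., centered, and in $\mathcal P(\beta,C_Z)$ by (6). Their law depends on $\theta$, as Lemma 4 permits. Let $D_k$ consist of $\xi_{1,k},\dots,\xi_{n,k}$ and the errors in $T_k$. The two laws of a single coin have affinity $\sqrt{1-t^2}$. Since $t\le1/2$ and $nt^2\le\lambda^2\log n$,
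$$
\sum_k\rho_k^2=N(1-t^2)^n\ge Ne^{-2nt^2}\ge n^{\frac d{4(\alpha-\beta)}-2\lambda^2}\ge1
$$
for small $\lambda$. Lemma 4 gives the bound $c\,r_n$. ∎

### 4.3. Proof of Theorem 4

Condition (3) implies $h\to0$. The bounds for the bias and the errors in Section 4.1, together with (5), show that
$$
\mathbb E\big\|\sqrt n\,(\hat\mu_h^{(s)}-\partial^s\mu)-\sqrt n\,\partial^s\bar Z\big\|_\infty\to0 .
$$
The finite-dimensional distributions of $\sqrt n\,\partial^s\bar Z$ converge to those of the stated Gaussian process by the multivariate central limit theorem. By Lemma 3,
$$
\sup_n\mathbb E\,\omega_0\big(\sqrt n\,\partial^s\bar Z,\delta\big)\le C\delta^\gamma\sqrt{C_Z\log(e/\delta)}\to0\qquad(\delta\to0),
$$
with $\gamma$ as in (5). Hence this sequence is tight in $C(T)$ by the Arzelà–Ascoli criterion, and Slutsky's lemma completes the proof. (The convergence of $\sqrt n\,\partial^s\bar Z$ is a special case of the Jain–Marcus theorem [8].) ∎

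### 4.4. A maximal inequality

The following special case of Dudley's bound [7] is the only maximal inequality for processes that we need. We include the usual chaining proof.

**Lemma 5.** *Let $D\subset[0,1]^q$ and $h,\gamma\in(0,1]$. Suppose that $f\colon D\to\mathbb R^r$ satisfies, for all $x,y\in D$,*
$$
|f(x)|_2\le A,\qquad|f(x)-f(y)|_2\le A\,(\|x-y\|/h)^\gamma .
$$
*If $\xi_1,\dots,\xi_r$ are independent with $\mathbb Ee^{t\xi_i}\le e^{t^2/2}$ for all $t\in\mathbb R$, then*
$$
\mathbb E\sup_{x\in D}|\langle\xi,f(x)\rangle|\le C_{q,\gamma}\,A\sqrt{\log(e/h)} .
$$

*Proof.* For finitely many vectors $y_1,\dots,y_M$ we have the standard bound [4, Section 2.5]
$$
\mathbb E\max_l|\langle\xi,y_l\rangle|\le\sqrt{2\log(2M)}\,\max_l|y_l|_2 .
$$
For $k\ge0$ partition $[0,1]^q$ into $2^{kq}$ dyadic cubes, the partitions being nested. Choose a point of $D$ in each cube which meets $D$, and let $\pi_kx$ be the point chosen in the cube of $x$. Let $k_0$ be the smallest integer with $2^{-k_0}\le h$. Since $f$ is continuous,
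$$
f(x)=f(\pi_{k_0}x)+\sum_{k>k_0}\big(f(\pi_kx)-f(\pi_{k-1}x)\big).
$$
For each $k\ge k_0$, the term with index $k$ takes at most $2^{kq}$ values and has norm at most $A\,2^{-\gamma(k-k_0-1)}$. The expected supremum is therefore at most
$$
A\sum_{k\ge k_0}2^{-\gamma(k-k_0-1)}\sqrt{2\log 2^{kq+1}}\le C_{q,\gamma}\,A\sqrt{k_0+1},
$$
and $k_0+1\le2+\log_2(1/h)$. ∎

## Appendix A. Further proofs

*Proof of Lemma 1.* A subinterval of $[0,1]$ of length $t$ contains between $f_{\min}tp_k-1$ and $f_{\max}tp_k+1$ of the grid values in the $k$-th coordinate. This gives Assumption 1 if $c_0\ge1$. It also shows that a cube in $T$ of side $t\ge2/(f_{\min}p_{\min})$ contains at least $(f_{\min}t/2)^dP$ design points.

We next bound $B(x)$ from below. Since $h\Delta\le1/2$, one of the $2^d$ cubes $D$ whose sides are $[0,\Delta]$ or $[-\Delta,0]$ satisfies $x+hD\subset T$. For unit vectors $v$ the polynomials $v^\top U$ are nonzero, so by compactness $\max_D|v^\top U|$ is bounded away from zero, uniformly in $v$ and $D$. These polynomials are also uniformly Lipschitz on $D$. Hence there is an $\eta>0$, independent of $v$ and $D$, such that $|v^\top U|\ge\eta$ on some subcube of $D$ of side $\eta$. If $c_0\ge2/(f_{\min}\eta)$, counting the points $u_j$ in this subcube gives
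$$
v^\top B(x)v\ge K_{\min}\,\eta^2\,(f_{\min}\eta/2)^d .
$$
Thus $B(x)^{-1}$ exists and is uniformly bounded, and (M2) and (M3) follow.

The functions $KU$ and $KUU^\top$ are bounded and Lipschitz on $\mathbb R^d$. By Assumption 1, $B$ is therefore Lipschitz with constant $C/h$. The same holds for $B^{-1}$, because
$$
B(x)^{-1}-B(y)^{-1}=B(x)^{-1}\big(B(y)-B(x)\big)B(y)^{-1}.
$$
This gives (M4).

Finally, a polynomial $Q$ of degree at most $\lfloor\alpha\rfloor$ satisfies $Q(x_j)=U(u_j)^\top v$ with $v=(h^{|k|}\partial^kQ(x))_k$. Hence $\sum_jw_j(x)Q(x_j)=h^{-|s|}e_s^\top v=\partial^sQ(x)$, which is (M1). ∎
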